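\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ball}[1]{\textsc{Ball-}$#1$\textsc{-SAT}}
\newcommand{\search}{\textup{\texttt{search}}}

\title{Using a Single Budget To Simplify\\ Deterministic Local Search for $3$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kutzkov and Scheder proved that one can decide deterministically, in
  time $O^*(2.562^r)$, whether a $3$-CNF formula has a satisfying
  assignment within Hamming distance $r$ of a given one, and hence
  solve $3$-SAT in time $O^*(1.439^n)$. We give a short,
  self-contained proof. Their hard case is handled by a Boolean search
  with two branching rules and one budget.
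\end{abstract}

\section{Introduction}

Many worst-case algorithms for $3$-SAT search the neighborhood of an
assignment. In 2010, Kutzkov and Scheder~\cite{KS} showed how to search
a Hamming ball of radius $r$ in deterministic time $O^*(2.562^r)$, and
obtained an $O^*(1.439^n)$ algorithm for $3$-SAT. The second bound has
since been improved~\cite{MS,MTY,Liu}, and recent preprints report
running time $2^{o(n)}$~\cite{OpenAI,Anthropic}.

The first bound has lasted longer. Under the name \textsc{Min-Ones
$3$-SAT}, it is used for monotone local search~\cite{FGLS}, and we know
of no other proof of it. The recent progress does not carry over in
full: an effective deterministic $O^*(2^{o(r)})$ algorithm would imply
$\mathrm{FPT}=\mathrm{W}[1]$~\cite[Theorem~12.4]{KPSXZ}. In this paper
we prove both bounds of~\cite{KS} from scratch. References are given
for credit and context, and no proof depends on them.

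\subsection*{Notation}

A $3$-CNF formula is a set of clauses, each a set of at most three
literals, over $n$ variables. A \emph{triple} is a clause of three
positive literals, which we view as a set of three variables. We
identify an assignment with the set of variables it maps to $1$, and
write $d_H$ for Hamming distance. The notation $O^*$ hides factors
polynomial in the input size.

\subsection{Randomized Local Search}

Sch\"oning's algorithm~\cite{Sch} starts at a random assignment and
repeatedly flips a random variable of a violated clause. From distance
$r$ to a satisfying assignment it succeeds with probability about
$2^{-r}$, and averaging over the start gives running time
$O^*((4/3)^n)$. Hofmeister, Sch\"oning, Schuler and
Watanabe~\cite{HSSW} improved this by starting at a random assignment
that satisfies a family of disjoint clauses. The average then splits
into one factor per clause. We will average in the same way.

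\subsection{Deterministic Local Search}

The deterministic approach of Dantsin et al.~\cite{Dantsin} rests on
the following problem.
\begin{quotation}
  \noindent\Ball{3}: The input is a $3$-CNF formula $F$, an assignment
  $\alpha$ and an integer $r\ge0$. Decide whether some $\alpha^*$ with
  $d_H(\alpha,\alpha^*)\le r$ satisfies $F$.
\end{quotation}
Using covering codes, they turn an $O^*(a^r)$ algorithm for this problem
into an $O^*((2a/(a+1))^n)$ algorithm for $3$-SAT. Plain branching gives
$a=3$, and refined branching gives $2.848$~\cite{Dantsin},
$2.792$~\cite{BK} and $2.733$~\cite{Scheder08}. Moser and
Scheder~\cite{MS} reach $2+\varepsilon$, but only for a promise version
in which the output may lie outside the ball. This suffices for
$3$-SAT, but it does not decide \Ball{3}.

Kutzkov and Scheder branch until the violated $3$-clauses are disjoint,
and then search from assignments that satisfy each of them exactly once.
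We keep this outline and replace the search. Theirs imitates an
algorithm for three-valued constraint satisfaction~\cite{SchederCSP}.
It needs a graph on seven colors, two distances with separate prices,
six cases and a recurrence in two parameters. Ours fixes one Boolean
variable at a time and divides a single budget among the recursive
calls. One extra rule keeps the result inside the ball, and the
calculation comes down to the identity $a+2(1-2/a)=3$.

\begin{theorem}[Kutzkov and Scheder~\cite{KS}]\label{main}
  Let $a=(1+\sqrt{17})/2\approx2.562$ be the largest root of $x^2-x-4$.
  There are deterministic algorithms for \Ball{3} with running time
  $O^*(a^r)$, and for $3$-SAT with running time
  $O^*((2a/(a+1))^n)\le O^*(1.439^n)$.
\end{theorem}

\section{A Simpler Algorithm for \Ball{3}}

After exchanging $x$ and $\bar x$ for every $x\in\alpha$, we may assume
$\alpha=\emptyset$. We then look for a \emph{solution}, meaning a set of
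at most $r$ variables that satisfies $F$. Put
\[
  q:=1/a\approx0.390 \qquad\text{and}\qquad p:=1-2q\approx0.219 .
\]
Then $0<p<q$, and the equation $a^2=a+4$ gives $q+4q^2=1$ and $a+2p=3$.
All numbers computed below lie in $\mathbb{Q}(a)$ and have polynomial
bit length, so exact arithmetic and comparisons take polynomial time.

\subsection*{Intersecting Triples}

This step is taken from~\cite{KS}. If two triples $\{x,y,z\}$ and
$\{x,u,v\}$ share only $x$, then every solution contains one of the sets
\[
  \{x\},\quad\{y,u\},\quad\{y,v\},\quad\{z,u\},\quad\{z,v\}.
\]
If two triples $\{x,y,z\}$ and $\{x,y,u\}$ share two variables, then
every solution contains $\{x\}$, $\{y\}$ or $\{z,u\}$. For each listed
set $A$ with $|A|\le r$, we set its variables to $1$, simplify $F$, and
recurse with radius $r-|A|$. Since $q+4q^2=1$ and $2q+q^2<1$, we have
$\sum_A a^{r-|A|}\le a^r$ in both cases.

In time $O^*(a^r)$, this reduces the input to instances with pairwise
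disjoint triples, whose radii $r_i$ satisfy $\sum_i a^{r_i}\le a^r$.

\subsection{Disjoint Triples}

It remains to solve these instances.

\begin{lemma}\label{disjoint}
  If the triples of $F$ are pairwise disjoint, one can decide
  deterministically in time $O^*(a^r)$ whether there is a solution.
\end{lemma}

Let $C_1,\dots,C_m$ be the triples of $F$. A solution meets each of
them, so we may assume $m\le r$. A \emph{transversal} is a set
$T=\{t_1,\dots,t_m\}$ with $t_i\in C_i$. We regard it as a guess that
the search may correct.

\subsection*{An Algorithm for One Transversal}

Fix $T$. For a partial assignment $\rho$, call a variable \emph{free} if
$\rho$ does not fix it. Let $T_\rho$ be the assignment that follows
$\rho$ on the fixed variables and $T$ on the free ones. The procedure
$\search(\rho,B)$ receives $\rho$ and a real \emph{budget} $B$. It
starts with $\rho$ empty, and each call executes the first rule that
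applies.
\begin{description}
\item[Rule 0.] If $B<1$, return.
\item[Rule 1.] If some $t_i$ is free and $\rho$ sets another variable of
  $C_i$ to $1$, pick one such $i$ and call
  \[
    \search(\rho[t_i\to0],\,pB)\quad\text{and}\quad
    \search(\rho[t_i\to1],\,2qB).
  \]
\item[Rule 2.] If $T_\rho$ violates a clause, pick one such clause $D$.
  For each free variable $x$ of $D$, call
  \[
    \search(\rho[x\to0],\,pB)\ \text{ if }x\in T,\qquad
    \search(\rho[x\to1],\,qB)\ \text{ if }x\notin T.
  \]
\item[Rule 3.] Otherwise $T_\rho$ satisfies $F$. Output it if
  $|T_\rho|\le r$, and return.
\end{description}
Rule~2 is ordinary local search, with different prices for the two
directions of a flip. Rule~1 questions a guess as soon as its triple no
longer needs it. Every output is a solution.

\begin{proposition}\label{time}
  With initial budget $B\ge1$, the search takes time $O^*(B)$.
\end{proposition}
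\begin{proof}
  No call hands out more budget than it received. For Rule~1 this holds
  because $p+2q=1$. Rule~2 makes at most three calls. If three of them
  had factor $q$, then $D$ would be a triple disjoint from $T$, which is
  impossible. As $p<q$, its factors also sum to at most $p+2q=1$. Hence
  at most $B$ calls on each level of the recursion get past Rule~0.
  Each level fixes a new variable, so the depth is at most $n$.
\end{proof}

To measure the quality of a guess, define for $t\in C_i$ and
$\emptyset\ne P\subseteq C_i$
\[
  g(t,P):=\begin{cases}
    p & \text{if } t\notin P,\\
    a & \text{if } P=\{t\},\\
    2 & \text{if } t\in P \text{ and } |P|\ge2.
  \end{cases}
\]
For a solution $S$, let $g(T,S):=\prod_{i=1}^m g(t_i,S\cap C_i)$.

\begin{proposition}\label{success}
  If $S$ is a solution and the initial budget satisfies
  $B\,g(T,S)\ge a^r$, then the search outputs a solution.
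\end{proposition}
\begin{proof}
  Call a node of the recursion \emph{faithful} if its $\rho$ agrees with
  $S$. The root is faithful. On the path to a faithful node, each
  variable is fixed at most once, and only at the following prices:
  \begin{itemize}
  \item a variable of $S\setminus T$ costs a factor $q$;
  \item a variable $t_i\notin S$ costs a factor $p$;
  \item a variable $t_i\in S$ with $|S\cap C_i|\ge2$ costs a factor $2q$.
  \end{itemize}
  No other variable is fixed on this path. Indeed, variables outside $T$
  are only ever set to $1$, and $t_i$ is set to $1$ only by Rule~1,
  which requires a second element of $S$ in $C_i$. The product of all
  the listed factors is $q^{|S|}g(T,S)$, because $2q=q\cdot2$ and
  $1=q\cdot a$. Each factor is below $1$, so every faithful node has
  budget at least $Bq^{|S|}g(T,S)\ge1$ and gets past Rule~0.

  A faithful node that executes Rule~1 clearly has a faithful child. So
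  does one that executes Rule~2: as $S$ satisfies $D$, it differs from
  $T_\rho$ on a variable of $D$, and this variable must be free. Hence
  some faithful node executes Rule~3.

  At this node, every element of $T_\rho\setminus S$ is a free $t_i$.
  The set $S$ contains another variable $y$ of $C_i$. Now $y\notin T$,
  and $\rho$ does not set $y$ to $1$ since Rule~1 does not apply. Thus
  $y\in S\setminus T_\rho$. As the triples are disjoint, the map
  $t_i\mapsto y$ is injective. Therefore $|T_\rho|\le|S|\le r$, and
  $T_\rho$ is output.
\end{proof}

An average guess is good enough. For $|P|=1,2,3$, the sum of $g(t,P)$
over $t\in C_i$ equals $a+2p$, $4+p$ and $6$, respectively. Since
$a+2p=3$, we get
\begin{equation}\label{average}
  \sum_{t\in C_i}g(t,P)\ge3
  \qquad\text{for every nonempty }P\subseteq C_i .
\end{equation}

\subsection*{Combining \search{} with Covering Codes}

The next lemma turns a good average into a list of starting points with
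budgets. Its proof combines the greedy analysis of weighted set
cover~\cite{Chvatal} with the block construction of~\cite{Dantsin}.
Codes whose balls have different sizes are due to Makino, Tamaki and
Yamamoto~\cite{MTY}; see also Liu~\cite{Liu}.

\begin{lemma}\label{cover}
  Fix nonempty finite sets $X,Y$, a number $M>1$, and a function
  $g:X\times Y\to(0,M]$ with values in $\mathbb{Q}(a)$ such that
  $\sum_{x\in X}g(x,y)\ge|X|$ for all $y\in Y$. Extend $g$ to words by
  $g(x,y):=\prod_i g(x_i,y_i)$. Given $m$, one can compute
  deterministically in time $M^m\poly(m)$ a list of pairs $(x,w)$, with
  $x\in X^m$ and $w\ge M^{-m}$, such that
  \begin{enumerate}
  \item the weights $w$ sum to at most $\poly(m)$, and
  \item every $y\in Y^m$ is \emph{covered}, that is, $w\,g(x,y)\ge1$ for
    some pair $(x,w)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We first build a list for words of length $\ell$, using more time. Let
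  $h:=1+\ell|Y|$, so that $\sum_{j=1}^{|Y|^\ell}1/j\le h$. Start with
  $U:=Y^\ell$, and repeat the following while $u:=|U|>0$.

  For each $y$, the average of $g(x,y)$ over $x\in X^\ell$ is at least
  $1$. So we can find an $x$ with $\sum_{y\in U}g(x,y)\ge u$. Sort the
  terms of this sum as $g_1\ge\dots\ge g_u$. Some $j$ has
  $g_j\ge u/(jh)$, since otherwise the sum would be less than $u$. Add
  $(x,1/g_j)$ to the list, and delete from $U$ the first $j$ words,
  which this pair covers. The new weight satisfies
  \[
    M^{-\ell}\le\frac1{g_j}\le\frac{hj}{u}\le
    h\left(\frac1u+\frac1{u-1}+\dots+\frac1{u-j+1}\right).
  \]
  Summing over the rounds, the total weight is at most $h^2$. There are
  at most $|Y|^\ell$ rounds, so the time is $(|X||Y|^2)^\ell\poly(\ell)$.

  Now choose a constant integer $c\ge1$ with $|X||Y|^2\le M^c$, and
  split the $m$ positions into $c$ blocks of length at most
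  $\lceil m/c\rceil$. The lists for the blocks take time $M^m\poly(m)$
  to build. Choose one pair from each list in all possible ways,
  concatenating the words and multiplying the weights. The resulting
  pairs cover $Y^m$, and their total weight is $O((m+1)^{2c})$. Each
  weight is at least $M^{-m}$, so there are only $M^m\poly(m)$ pairs to
  write down.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{disjoint}]
  Number the variables of each triple $1,2,3$. A transversal is then a
  word over $X=\{1,2,3\}$, and a solution $S$ gives a word
  $(S\cap C_i)_{i\le m}$ over the set $Y$ of nonempty subsets of $X$.
  By~(\ref{average}), Lemma~\ref{cover} applies with $M=a$. For each
  pair $(T,w)$ of its list, run the search from $T$ with budget
  $wa^r\ge1$. If a solution $S$ exists, some pair has $w\,g(T,S)\ge1$,
  and this run succeeds by Proposition~\ref{success}. By
  Proposition~\ref{time}, the total time is
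  $O^*(a^m+\sum wa^r)=O^*(a^r)$.
\end{proof}

For disjoint triples, Kutzkov and Scheder give the smaller base $2.533$.
We do not recover it, and the theorem does not need it, because
intersecting triples already cost $a^r$. The two cases of our algorithm
happen to lead to the same quadratic equation. We can now put them
together.

\begin{proof}[Proof of Theorem~\ref{main}]
  Branching on intersecting triples and applying Lemma~\ref{disjoint} to
  the resulting instances solves \Ball{3} in time
  $O^*(a^r+\sum_i a^{r_i})=O^*(a^r)$.

  The reduction from $3$-SAT in~\cite{Dantsin} is a second application
  of Lemma~\ref{cover}. Take $X=Y=\{0,1\}$, $m=n$ and
  $M=2a/(a+1)<1.439$. Let $g(x,y)=M$ if $x=y$, and $g(x,y)=M/a$
  otherwise. Then $M+M/a=2$, as the lemma requires, and
  $g(\alpha,\alpha^*)=M^na^{-d_H(\alpha,\alpha^*)}$. For each pair
  $(\alpha,w)$ of the list, solve \Ball{3} around $\alpha$ with the
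  largest integer $r\ge0$ such that $a^r\le wM^n$. If the pair covers
  $\alpha^*$, then $d_H(\alpha,\alpha^*)\le r$. So these balls contain
  all assignments, and $F$ is satisfiable if and only if one of the
  answers is yes. The total time is $O^*(M^n+\sum wM^n)=O^*(M^n)$.
\end{proof}

\end{document}
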